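\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\newcommand{\CR}{{\rm cr}}

\begin{document}
\title{Edge-disjoint rainbow spanning trees below the anti-Ramsey number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subgraph of an edge-colored graph is \textit{rainbow} if no two of its edges share a color. Lu and Wang proved that, for $n\geq 2t+2$, more than $\binom{n-2}{2}+t$ colors force $t$ edge-disjoint rainbow spanning trees in $K_n$, and they asked for a criterion for the existence of such trees. We show that for $t\geq2$ and $n\geq 2t+5$, a condition of Nash-Williams--Tutte type is necessary and sufficient whenever more than $\binom{n-4}{2}+t+3$ colors are used, and that this number is best possible. For large $t$, this is the exact threshold if and only if $n\geq 2t+4$. We also prove a sharp criterion for all multigraphs and for all pairs of matroids. It implies the known anti-Ramsey bounds for multigraphs and matroids, and it determines all extremal colorings when $t\geq3$.
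\end{abstract}

\section{Introduction}

A set of edges in an edge-colored multigraph $G$ is \textit{rainbow} if its colors are distinct. We call a family of $t$ edge-disjoint rainbow spanning trees of $G$ a \textit{$t$-packing}. The \textit{anti-Ramsey number} $r(n,t)$ is the largest number of colors in a coloring of $K_n$ without a $t$-packing. Questions of this kind go back to Erd\H{o}s, Simonovits and S\'os \cite{ESS}. Bialostocki and Voxman \cite{BV} found $r(n,1)$, Akbari and Alipour \cite{AA} found $r(n,2)$, and Jahanbekam and West \cite{JW} found $r(n,t)$ for all but $O(\sqrt t)$ values of $n$. Lu and Wang \cite{LW} settled the remaining values. In particular,
$$r(n,t)=\binom{n-2}{2}+t\qquad\text{for } n\geq 2t+2.$$

For a partition $P$ of $V(G)$, let $\CR(P)$ be the set of edges joining different parts, and let $E(P)$ be the set of all other edges. Lu, Meier and Wang \cite{LMW} proved that if $G$ has at least three vertices and $t$ edge-disjoint spanning trees, then the corresponding anti-Ramsey number of $G$ is
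\begin{equation}\label{eq:LMW}
\max_{|P|\geq3}\{|E(P)|+t(|P|-2)\}.
\end{equation}
Lu and Meier \cite{LM} extended this formula to rainbow bases of matroids.

These results do not say which colorings with fewer colors have a $t$-packing, and Lu and Wang \cite{LW} asked for a criterion. There is a natural candidate. Let $m_x(P)$ be the number of edges of color $x$ in $\CR(P)$. A $t$-packing uses each color at most $t$ times, so it can exist only if
\begin{equation}\label{eq:feasible}
\sum_x\min\{t,m_x(P)\}\geq t(|P|-1)\qquad\text{for every partition $P$ of $V(G)$.}
\end{equation}
We call a coloring satisfying \eqref{eq:feasible} \textit{$t$-feasible}. This condition is sufficient when all colors are distinct, by the theorem of Nash-Williams and Tutte \cite{Nash,Tutte}, and when $t=1$ \cite{Schrijver,Suzuki}. It is not sufficient in general. In fact, deciding whether a $2$-packing exists is NP-complete \cite{BCK,HKK}.

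In this paper, we determine how many colors make \eqref{eq:feasible} sufficient. For $n\geq 2t$, let $s(n,t)$ be the largest number of colors in a $t$-feasible coloring of $K_n$ without a $t$-packing, or $0$ if there is no such coloring. Thus a coloring with more than $s(n,t)$ colors has a $t$-packing if and only if it satisfies \eqref{eq:feasible}.

\begin{theorem}\label{complete}
Let $t\geq2$.
\begin{enumerate}[(a)]
\item For all $n\geq 2t+5$,
$$s(n,t)=\binom{n-4}{2}+t+3.$$
\item The same formula holds for $n=2t+4$ if $t$ is sufficiently large.
\item For every constant $K$, if $t$ is sufficiently large and $2t\leq n\leq 2t+3$, then $s(n,t)<\binom n2-Kt$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (c) with $K=7$ shows that, for large $t$, the formula fails for every $n\leq 2t+3$. We do not determine $s(n,t)$ in that range, nor for $n=2t+4$ and the finitely many $t$ not covered by (b). Every $1$-factorization of $K_{2t}$ is $t$-feasible. Hence the statement that $s(2t,t)=0$ for $t\geq3$ would contain the Brualdi--Hollingsworth conjecture, which Glock, K\"uhn, Montgomery and Osthus \cite{GKMO} proved for large $t$.
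\end{remark}

Our main tool is a criterion for arbitrary multigraphs. Write $c(S)$ for the set of colors on an edge set $S$, and define the \textit{deficiency} of a partition by
$$d(P)=t(|P|-1)-|c(\CR(P))|.$$
There are $t$ rainbow spanning trees with pairwise disjoint color sets exactly when $d(P)\leq0$ for all $P$ \cite{Schrijver,LW}. If the number of colors exceeds \eqref{eq:LMW}, then $d(P)\leq t-1$ for all $P$. We can allow deficiency $2t-3$.

\begin{theorem}\label{graph}
Let $t\geq2$, and let $G$ be an edge-colored multigraph with $d(P)\leq 2t-3$ for every partition $P$ into at least four parts. Then $G$ has a $t$-packing if and only if it is $t$-feasible. In particular, this equivalence holds whenever the number of colors exceeds
\begin{equation}\label{eq:threshold}
\max_{|P|\geq4}\{|E(P)|+t(|P|-3)\}+2.
\end{equation}
\end{theorem}

Theorem \ref{graph} gives the upper bound \eqref{eq:LMW}, all colorings attaining it when $t\geq 3$, and a stability theorem for $K_n$ (Corollaries \ref{extremal} and \ref{stability}). We deduce it from a statement in which both the graph and the coloring are replaced by arbitrary matroids. For a matroid $N$, we write $r_N$ for its rank function and $N^t$ for the union of $t$ copies of $N$.

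\begin{theorem}\label{matroid}
Let $t\geq2$, and let $M$ and $N$ be matroids on $E$ such that
\begin{equation}\label{eq:many}
r_N(E\setminus X)\geq t\big(r_M(E)-r_M(X)\big)-(2t-3)\qquad\text{for all }X\subseteq E.
\end{equation}
Then $M$ has $t$ disjoint bases, each independent in $N$, if and only if
\begin{equation}\label{eq:mfeasible}
r_{N^t}(E\setminus X)\geq t\big(r_M(E)-r_M(X)\big)\qquad\text{for all }X\subseteq E.
\end{equation}
\end{theorem}

\begin{remark}\label{sharp}
For every $t\geq2$, Theorems \ref{graph} and \ref{matroid} become false if $2t-3$ is replaced by $2t-2$, and the constant $2$ in \eqref{eq:threshold} cannot be lowered. An example is given in Section \ref{sec:main}. Davies and McDiarmid \cite{DM} obtained partitions into common independent sets under a different hypothesis, namely that both matroids are strongly base orderable.
\end{remark}

\noindent{\bf Organization:} Section \ref{sec:criterion} contains the proofs of Theorems \ref{graph} and \ref{matroid} and the two corollaries. Theorem \ref{complete} is proved in Section \ref{sec:main}.

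\section{Proof of Theorems \ref{graph} and \ref{matroid}}\label{sec:criterion}

We first collect some facts about matroids; see \cite{Schrijver}. Let $B,B'$ be disjoint bases. Sets $X\subseteq B$ and $Y\subseteq B'$ can be \textit{exchanged} if $(B\setminus X)\cup Y$ and $(B'\setminus Y)\cup X$ are both bases. By the symmetric exchange property, each element of $B$ can be exchanged with some element of $B'$. Elements $x\in B$ and $y\in B'$ can be exchanged exactly when $x\in C(y,B)$ and $y\in C(x,B')$, where $C(\cdot,\cdot)$ denotes the fundamental circuit.

The matroid union and intersection theorems show that, for matroids $M$ and $N$ on $E$,
\begin{equation}\label{eq:minmax}
\max\{|I|: I\text{ is independent in $M^t$ and in $N$}\}=\min_{X\subseteq E}\big(t\,r_M(X)+r_N(E\setminus X)\big).
\end{equation}
We also use a theorem of Kundu and Lawler \cite{KL}: if $I_1$ and $I_2$ are common independent sets of matroids $M_1$ and $M_2$, then some common independent set spans $I_1$ in $M_1$ and spans $I_2$ in $M_2$.

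Throughout this section, $\nu(S)=|S|-r_N(S)$ is the \textit{nullity} of $S$ in $N$. This function is nondecreasing and supermodular. A set of nullity one contains exactly one circuit. If $S\subseteq T$ and $\nu(S)=\nu(T)$, then every circuit in $T$ lies in $S$.

\subsection{Partitions into three bases}

The first lemma is a special case of the exchange theorem of Akrami, Liu, Raj and V\'egh \cite{ALRV}. We include a short proof.

\begin{lemma}\label{exchange}
Let $B,B'$ be disjoint bases, let $x,y\in B$ be distinct, and let $w\in B'$. For some $u\in B'-w$, either one of $x,y$ can be exchanged with $u$, or $\{x,y\}$ can be exchanged with $\{u,w\}$.
\end{lemma}

\begin{proof}
Suppose that neither $x$ nor $y$ can be exchanged with an element of $B'-w$. Then each can be exchanged with $w$. Let $D=(C(x,B')\cup C(y,B'))\cap(B'-w)$. The set $D+w$ spans $x$ and $y$. Since $B-x-y+w$ is too small to span $B$, some $u\in D$ is not spanned by $B-x-y$. By symmetry, assume $u\in C(x,B')$. Our supposition gives $x\notin C(u,B)$. Hence $y\in C(u,B)$, and therefore $u\notin C(y,B')$.

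The basis $B-x+w$ contains $C(u,B)-u$, so $B-x-y+w+u$ is a basis. The basis $B'-u+x$ contains $C(y,B')-y$, which contains $w$, so $B'-u-w+x+y$ is a basis.
\end{proof}

\begin{lemma}\label{threecolor}
Suppose that the ground set $E$ of a matroid is a disjoint union of three bases. If $E$ is colored with at least $|E|-3$ colors, each used at most three times, then $E$ has a partition into three rainbow bases.
\end{lemma}

\begin{proof}
We use induction on $|E|-|c(E)|$; the case $0$ is trivial. Give a new color to one element of a repeated color, apply induction, and restore the color. Unless we are done, we obtain bases $B_1,B_2,B_3$ that are rainbow apart from one pair of color $a$ in $B_1$. The following observation applies to any partition with just one such pair.
\begin{itemize}
\item[($*$)] If some basis shares no color with the basis containing the pair, then exchanging one element of the pair into that basis gives a rainbow partition.
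\end{itemize}

We may thus assume that both $B_2$ and $B_3$ share a color with $B_1$. This accounts for all three repetitions. Record each basis by listing its colors that are repeated in $E$. Since $a$ occurs at most three times, there are three cases up to symmetry.

\begin{description}
\item Case 1: $(aab,\,b,\,a)$. Apply Lemma \ref{exchange} to $B_1$ and $B_3$, with $x,y,w$ the elements of color $a$. Every outcome is $(ab,\,b,\,aa)$, and ($*$) applies.
\item Case 2: $(aab,\,b,\,b)$. Exchange an element of color $a$ into $B_2$. We get either the rainbow partition $(ab,\,ab,\,b)$, or $(abb,\,a,\,b)$, which is Case 1 with $a$ and $b$ interchanged.
\item Case 3: $(aabc,\,b,\,c)$. Apply Lemma \ref{exchange} to $B_1$ and $B_2$, with $x,y,w$ of colors $a,c,b$. We get $(abc,\,ab,\,c)$, $(aab,\,bc,\,c)$ or $(abb,\,ac,\,c)$. The first is rainbow, and ($*$) applies to the other two.\qedhere
\end{description}
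\end{proof}

Call a partition of $E$ into bases of $M$ \textit{good} if every part is independent in $N$.

\begin{lemma}\label{three}
Suppose that $E$ is a disjoint union of three bases of $M$. If $N$ has no loops and no four pairwise parallel elements, and $\nu(E)\leq3$, then $E$ has a good partition.
\end{lemma}

\begin{proof}
It suffices to find a coloring as in Lemma \ref{threecolor} whose rainbow sets are independent in $N$. Given a maximal chain $\emptyset=F_0\subset F_1\subset\dots\subset F_r=E$ of flats of $N$, use the standard coloring that gives $F_i\setminus F_{i-1}$ color $i$. Rainbow sets are independent, there are $r\geq|E|-3$ colors, and color $i$ is used $1+\nu(F_i)-\nu(F_{i-1})$ times. Any chain works if $\nu(E)\leq2$. If some flat has nullity $1$ or $2$, then any chain through that flat works.

Otherwise, the closure of every circuit has nullity $3$, so it contains the union $Z$ of all circuits. Hence every circuit has $r_N(Z)+1=|Z|-2$ elements. The hypothesis gives $r_N(Z)\geq2$, so $|Z|\geq5$. Use one color on three elements of $Z$, a second color on two other elements of $Z$, and distinct new colors elsewhere. A rainbow set has at most $|Z|-3$ elements in $Z$, so it contains no circuit.
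\end{proof}

\subsection{Proof of Theorem \ref{matroid}}

\begin{proposition}\label{decomposition}
Let $t\geq2$, and suppose that $E$ is a disjoint union of $t$ bases of $M$. If $N$ has no loops, its parallel classes have size at most $t$, and $\nu(E)\leq 2t-3$, then $E$ has a good partition.
\end{proposition}

\begin{proof}
We use induction on $\nu(E)$; the case $0$ is trivial. Turning an element of a circuit of $N$ into a coloop lowers the nullity and preserves the hypotheses. Hence, unless we are done, there is a partition into bases $B_1,\dots,B_t$ with $\nu(B_1)=1$ and $\nu(B_j)=0$ for $j\geq2$. Call such a partition \textit{almost good}, and let $C$ be the circuit of $N$ in $B_1$.

For $J\subseteq\{2,\dots,t\}$, put
$$f(J)=\nu\Big(B_1\cup\bigcup_{j\in J}B_j\Big)-1.$$
Then $f$ is supermodular, $f(\emptyset)=0$, and $f(\{2,\dots,t\})\leq2t-4$. If $f(\{j\})=0$, then $C$ is the only circuit in $B_1\cup B_j$. As $|C|\geq2$, exchanging an element of $C$ into $B_j$ gives a good partition.

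So assume $f(\{j\})\geq1$ for all $j$. These $t-1$ numbers have sum at most $2t-4$, so $f(\{j\})=1$ for some $j$. For this $j$, supermodularity gives
$$2t-4\geq 1+\sum_{k\neq 1,j}\big(f(\{j,k\})-1\big).$$
Hence $f(\{j,k\})\leq2$ for some $k\neq 1,j$. In other words, $Y=B_1\cup B_j\cup B_k$ has nullity at most $3$. Lemma \ref{three}, applied to $Y$, finishes the proof unless $Y$ contains four parallel elements. Four such elements have nullity $3$, so they contain $C$. We have therefore proved the following.

\medskip\noindent{\bf Claim:} If some almost good partition has $|C|\geq3$, then there is a good partition.\medskip

Now suppose that $Y$ contains four elements of a parallel class $A$. Then $B_1$ contains exactly two elements of $A$, and each of $B_j,B_k$ contains exactly one. Since $|A|\leq t$, some further basis $B_l$ avoids $A$. Exchange an element $a\in A\cap B_1$ with some $y\in B_l$. The set $Y-a+y$ has nullity at most $3$ and contains exactly three elements of $A$, so it contains no four parallel elements. By Lemma \ref{three}, it has a good partition. The basis $B_l-y+a$ is either independent in $N$ or contains a unique circuit of $N$. Such a circuit passes through $a$, and it has at least three elements because $B_l$ avoids $A$. So we are done, directly or by the Claim.
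\end{proof}

\begin{proof}[Proof of Theorem \ref{matroid}]
Every basis of $M$ has at least $r_M(E)-r_M(X)$ elements outside $X$, so \eqref{eq:mfeasible} is necessary.

Conversely, assume \eqref{eq:mfeasible} and put $r=r_M(E)$. By \eqref{eq:minmax}, the matroids $M^t$ and $N^t$ have a common independent set $I_1$ of size $tr$. By \eqref{eq:minmax} and \eqref{eq:many}, the matroids $M^t$ and $N$ have a common independent set $I_2$ of size at least $tr-(2t-3)$. The Kundu--Lawler theorem gives a common independent set $H$ of $M^t$ and $N^t$ that spans $I_1$ in $M^t$ and spans $I_2$ in $N^t$. In particular $|H|=tr$, so $H$ is a disjoint union of $t$ bases of $M$.

If an element $e$ is not spanned by $H$ in $N$, then $H+e$ is independent in $N^t$. Hence $H$ spans $I_2$ in $N$ as well, and $\nu(H)\leq|H|-|I_2|\leq2t-3$. Being independent in $N^t$, the set $H$ contains no loop of $N$ and at most $t$ elements of each parallel class. Now apply Proposition \ref{decomposition} to $H$.
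\end{proof}

\subsection{Proof of Theorem \ref{graph}}

Let $G$ be a connected edge-colored multigraph on $n$ vertices. Let $M$ be its graphic matroid, and let $N$ be the matroid of rainbow edge sets. Then $r_N(S)=|c(S)|$, and $r_{N^t}(S)$ counts the edges of $S$ with each color counted at most $t$ times. If $P$ is the partition into components of an edge set $X$, then $r_M(E)-r_M(X)=|P|-1$ and $\CR(P)\subseteq E\setminus X$. Thus \eqref{eq:feasible} implies \eqref{eq:mfeasible}, and \eqref{eq:many} holds if all deficiencies are at most $2t-3$.

A \textit{frame} is a union of $t$ edge-disjoint spanning trees in which each color occurs at most $t$ times. By \eqref{eq:minmax}, applied with $N^t$ in place of $N$, a coloring is $t$-feasible if and only if it has a frame.

Let $G/P$ be obtained from $G$ by deleting $E(P)$ and identifying each part to a single vertex. If $G$ is $t$-feasible, then so is $G/P$.

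\begin{lemma}\label{contract}
Let $P$ be a partition of maximum deficiency. If $G/P$ has a $t$-packing, then so does $G$.
\end{lemma}

\begin{proof}
Let $E'$ be the set of edges whose colors are not in $c(\CR(P))$. For $X\subseteq E'$, the partition $Q$ into components of $X$ refines $P$. Each color in $c(\CR(Q))\setminus c(\CR(P))$ occurs in $E'\setminus X$. Since $d(Q)\leq d(P)$, there are at least $t(|Q|-|P|)$ such colors. Hence
$$t\,r_M(X)+|c(E'\setminus X)|\geq t(n-|Q|)+t(|Q|-|P|)=t(n-|P|).$$
By \eqref{eq:minmax}, $E'$ contains a rainbow set of size $t(n-|P|)$ that splits into $t$ forests. Each forest lies in $E(P)$, so it must consist of a spanning tree of every part. Add one forest to each tree of the $t$-packing of $G/P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
Suppose that $G$ is $t$-feasible, and let $P$ have maximum deficiency. If $d(P)\leq2t-3$, apply Theorem \ref{matroid}. Otherwise $|P|\leq3$. Feasibility gives $|c(\CR(P))|\geq|P|-1$, so $2t-2\leq d(P)\leq(t-1)(|P|-1)$. Hence $G/P$ has three vertices and exactly two colors, and a frame of $G/P$ uses each color $t$ times. If one of its trees is monochromatic, then another is monochromatic in the other color, and one exchange makes both rainbow. Repeating this gives a $t$-packing of $G/P$, and Lemma \ref{contract} applies.

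The last assertion follows from $|c(\CR(P))|\geq|c(E(G))|-|E(P)|$.
\end{proof}

Suppose now that $G$ has $t$ edge-disjoint spanning trees and that $P$ violates \eqref{eq:feasible}. Let $q$ be the number of colors $x$ with $m_x(P)>t$. Then $q\geq1$, and at most $t(|P|-1-q)-1$ edges of $\CR(P)$ have other colors. Consequently $|P|\geq q+2$, and
\begin{equation}\label{eq:count}
|c(E(G))|\leq|E(P)|+t(|P|-2)-(q-1)(t-1).
\end{equation}

\begin{corollary}\label{extremal}
Let $t\geq2$, let $G$ have at least three vertices and $t$ edge-disjoint spanning trees, and let $\rho$ be the number in \eqref{eq:LMW}. Every coloring with more than $\rho$ colors has a $t$-packing. If $t\geq3$, then a coloring with $\rho$ colors has no $t$-packing if and only if, for some $P$ attaining \eqref{eq:LMW} and some color $x$, exactly $t(|P|-2)-1$ edges of $\CR(P)$ have a color other than $x$.
\end{corollary}

\begin{proof}
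The number in \eqref{eq:threshold} is at most $\rho-t+2$, so Theorem \ref{graph} applies in both cases. By \eqref{eq:count}, a coloring that is not $t$-feasible has at most $\rho$ colors, and equality forces the stated structure. Conversely, that structure violates \eqref{eq:feasible}.
\end{proof}

With flats in place of partitions and Theorem \ref{matroid} in place of Theorem \ref{graph}, the same count gives the upper bound of Lu and Meier \cite{LM} and, for $t\geq3$, its extremal colorings.

For $K_n$, a partition with $p$ parts satisfies
\begin{equation}\label{eq:inside}
|E(P)|\leq\binom{n-p+1}{2},\quad\text{and}\quad |E(P)|\leq\binom{n-p}{2}+1\ \text{ if two parts are not singletons.}
\end{equation}

\begin{corollary}\label{stability}
Let $t\geq2$ and $n\geq2t+3$. A coloring of $K_n$ with more than $\binom{n-3}{2}+2t$ colors has no $t$-packing if and only if there are two vertices $u,v$ such that all but at most $t-1$ of the edges meeting $\{u,v\}$ have the same color.
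\end{corollary}

\begin{proof}
By convexity, the maximum of $\binom{n-p+1}{2}+t(p-2)$ over $4\leq p\leq n$ is $\binom{n-3}{2}+2t$. So Theorem \ref{graph} applies. By \eqref{eq:count} and \eqref{eq:inside}, a partition violating \eqref{eq:feasible} must have three parts, two of which are singletons $\{u\},\{v\}$. Such a partition violates \eqref{eq:feasible} exactly under the stated condition.
\end{proof}

\section{Proof of Theorem \ref{complete}}\label{sec:main}

\noindent{\bf Lower Bound:} We use a variant of the well-known $K_4$ obstruction and of an example of McDiarmid reported by Chow \cite{Chow}. Let $G_t$ consist of a triangle $v_1v_2v_3$ and a vertex $w$ joined to each $v_i$ by $t-1$ parallel edges. Use one color on $v_2v_3$ and all edges $wv_1$, a second color on $v_1v_3$ and all edges $wv_2$, and distinct new colors on the remaining $t$ edges. This coloring has $t+2$ colors. The graph splits into $t-2$ stars and two Hamiltonian paths, so it is its own frame.

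A $t$-packing of $G_t$ would use all the edges. Each tree would contain one edge of the first color, one of the second, and one other edge. Any such triple is a star or a triangle, so every tree would be a star. But a star uses an even number of the three edges of $v_1v_2v_3$. Thus $G_t$ has no $t$-packing. Its maximum deficiency is $2t-2$, which justifies Remark \ref{sharp}.

\begin{proposition}\label{lower}
For $t\geq2$ and $n\geq2t+4$, we have $s(n,t)\geq\binom{n-4}{2}+t+3$.
\end{proposition}

\begin{proof}
Write $V(K_n)=W\cup\{v_1,v_2,v_3,v_4\}$ with $|W|=n-4$. Color the triangle $v_1v_2v_3$ and $t-1$ edges from each of $v_1,v_2,v_3$ to $W$ as in $G_t$. Give the edges inside $W$ distinct new colors, and give all remaining edges one further color $\alpha$. This uses $\binom{n-4}{2}+t+3$ colors.

Since $|W|\geq2t$, the clique on $W$ has $t$ edge-disjoint spanning trees. Together with the copy of $G_t$ and $t$ edges at $v_4$, they form a frame. On the other hand, every rainbow spanning tree has $v_4$ as a leaf and uses $\alpha$ nowhere else. Deleting $v_4$ and contracting $W$ would therefore yield a $t$-packing of $G_t$ from any $t$-packing of $K_n$.
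\end{proof}

\subsection{Technical lemma}

Let $U$ be a set of vertices. A \textit{$U$-system} is a set of edges, each with one end in $U$ designated as its \textit{head}, such that every $u\in U$ is the head of exactly $t$ edges and no color occurs more than $t$ times. Apply K\H{o}nig's edge-coloring theorem to the bipartite multigraph of heads versus colors. It splits a $U$-system into rainbow \textit{classes} $S_1,\dots,S_t$, each having exactly one edge with head $u$ for every $u\in U$.

If the edges of a cycle have distinct heads, then every vertex of the cycle is the head of one of them. Hence a cycle in a class lies in $U$, and distinct cycles in one class are vertex-disjoint. Since $K_4$ has no two edge-disjoint cycles, the classes contain at most one cycle in total within any four vertices that induce a simple graph.

We will also use the fact that if $3t$ edges split into $t$ forests, then they split into $t$ forests of three edges each. Indeed, some edge of a larger forest can always be moved to a smaller one.

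\begin{lemma}\label{hub}
Let $t\geq2$, and let $J$ be a $t$-feasible multigraph on $L\cup\{w\}$, where $|L|\in\{3,4\}$. Suppose that $J[L]$ is simple and that each vertex of $L$ is joined to $w$ by at least $2t$ edges. If $|L|=4$, suppose also that $J$ has at least $t+4$ colors. Then $J$ has a $t$-packing.
\end{lemma}

\begin{proof}
Call the edges at $w$ \textit{spokes}. Take a frame $H$ and orient its trees away from $w$. This makes $H$ an $L$-system; let $S_1,\dots,S_t$ be its classes. An acyclic class is a spanning tree. So we may assume that $S_1$ contains a cycle $C$ and that $S_2,\dots,S_t$ are rainbow spanning trees. Call an edge \textit{spare} if it is not in $C\cup S_2\cup\dots\cup S_t$. Each vertex of $L$ has at least $t+1$ spare spokes.

If $V(C)=L$, add a spare spoke to $C$ and delete an edge of $C$, choosing the one with the color of the spoke if it exists. This gives the missing tree.

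Otherwise $|L|=4$ and $C$ is a triangle. Let $v$ be the fourth vertex of $L$. The edge of $S_1$ with head $v$ is spare, and its color $\alpha$ does not occur on $C$. Suppose that a spare spoke at $V(C)$ and a spare edge at $v$ have different colors, one of which is $\alpha$. Then they form a rainbow spanning tree with two edges of $C$, and we are done. So we may assume that all spare spokes at $V(C)$ have color $\alpha$, and then that all spare edges at $v$ do. Thus every spare edge has color $\alpha$.

If some $S_j$ with $j\geq2$ avoids $\alpha$, replace its edge with head $v$ by a spare spoke at $v$. Then $S_j$ is still a rainbow spanning tree, and the released edge finishes the proof as above. So we may assume that each $S_j$ uses $\alpha$.

Now exactly $3t$ edges of $J$ have a color other than $\alpha$, and all of them lie in $H$. They split into $t$ forests of three edges. They carry at least $t+3$ colors, each at most $t$ times. By Proposition \ref{decomposition}, applied to the graphic matroid truncated to rank $3$, they split into $t$ rainbow forests of three edges. Each forest has one component not containing $w$. Every vertex of $L$ has more than $t$ spokes of color $\alpha$, so we can join these components to $w$ by distinct spokes of that color.
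\end{proof}

\subsection{Proof of Theorem \ref{complete} where $n\geq2t+5$}

Part (a) follows from Proposition \ref{lower} and the next proposition.

\begin{proposition}\label{upper}
Let $t\geq2$ and $n\geq2t+4$. Suppose that a $t$-feasible coloring of $K_n$ with at least $\binom{n-4}{2}+t+4$ colors has no $t$-packing. Then $n=2t+4$, and every partition has deficiency at most $3t-4$.
\end{proposition}

\begin{proof}
Let $P$ have maximum deficiency, and put $p=|P|$. By Lemma \ref{contract}, $K_n/P$ has no $t$-packing. Theorem \ref{graph}, applied to $K_n/P$ and to $K_n$, gives $p\geq4$ and $d(P)\geq2t-2$. Counting colors, we have
\begin{equation}\label{eq:def}
d(P)\leq t(p-2)-4+|E(P)|-\binom{n-4}{2}.
\end{equation}
By \eqref{eq:inside}, $d(P)$ is at most the convex function $g(p)=t(p-2)-4+\binom{n-p+1}{2}-\binom{n-4}{2}$. We compute
\begin{align*}
g(6)&=4t+1-n\leq2t-3,\\
g(n)&=3t-4-\tfrac12(n-5)(n-2t-4),\\
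g(n-1)&=g(n)-t+1\leq2t-3.
\end{align*}
Hence $p\in\{4,5,n\}$.

Suppose $p\in\{4,5\}$. If two parts are not singletons, then \eqref{eq:inside} and \eqref{eq:def} give $d(P)\leq2t-3$ for $p=4$ and $d(P)\leq3t+2-n\leq t-2$ for $p=5$. So $P$ consists of $p-1$ singletons and one part of size at least $n-4\geq2t$. When $p=5$, at least $t+4$ colors occur in $\CR(P)$. Lemma \ref{hub} now gives a $t$-packing of $K_n/P$, a contradiction.

Thus $p=n$. If $n\geq2t+5$, then $g(n)\leq2t-4$, again a contradiction. So $n=2t+4$ and $d(P)\leq g(n)=3t-4$.
\end{proof}

\subsection{Proof of Theorem \ref{complete} where $2t\leq n\leq2t+4$}

\begin{proposition}\label{dense}
For every $K>0$, the following holds when $t$ is sufficiently large. Let $2t\leq n\leq2t+4$, and consider a $t$-feasible coloring of $K_n$ with at least $\binom n2-Kt$ colors. If $n=2t+4$, assume also that every partition has deficiency at most $3t-4$. Then there is a $t$-packing.
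\end{proposition}

This gives part (c). For $n=2t+4$, we have $\binom{n-4}{2}+t+4=\binom n2-(7t+2)$. So part (b) follows from Propositions \ref{lower}, \ref{upper} and \ref{dense} with $K=8$.

The overall plan follows \cite{LW}: we put the edges of repeated colors into $t$ rainbow forests, and then complete the forests with uniquely colored edges. All implied constants below depend only on $K$.

Write $V=V(K_n)$. Call an edge \textit{repeated} if another edge has the same color; there are at most $2Kt$ such edges. Let $U$ be the set of vertices that meet at least $t/4$ repeated edges, and put $W=V\setminus U$. Then $|U|\leq16K$. Let $R$ be the set of non-repeated edges inside $W$, and let $G'=K_n-R$. The graph $G'$ has $O(t)$ edges.

A spanning forest is \textit{anchored} if each of its components meets $W$. Equivalently, heads can be given to $|U|$ of its edges so that each $u\in U$ is the head of one of them. Indeed, root each component in $W$, and give head $u$ to the edge from $u$ to its parent. Conversely, given such heads, a component inside $U$ would have at least as many edges as vertices.

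\begin{lemma}\label{anchor}
The graph $G'$ contains $t$ edge-disjoint rainbow anchored forests.
\end{lemma}

\begin{proof}
Here a \textit{spoke} is an edge between $U$ and $W$. Fix a frame $H$. Contract $W$, choose a spanning tree in the image of each tree of $H$, and orient it away from $W$. This gives a $U$-system. Among all $U$-systems in $K_n$, choose one, say $D$, with the fewest non-spokes. Call an edge \textit{unused} if it is not in $D$. Each vertex of $U$ has at least $|W|-t=t-O(1)$ unused spokes.

For $u,u'\in U$, write $u\to u'$ if an unused spoke at $u$ has the color of an edge of $D$ with head $u'$. Let $L$ consist of the heads of the non-spokes of $D$ and all vertices reachable from them. Let $Q$ be the set of colors of unused spokes at $L$. Every edge of $D$ with color in $Q$ has its head in $L$.

Each color in $Q$ occurs exactly $t$ times in $D$. Otherwise, take a shortest path $u_0\to\dots\to u_k$ from the head of a non-spoke $e_0\in D$ to a vertex with an unused spoke $s_k$ whose color occurs fewer than $t$ times in $D$. For $h<k$, let $s_h$ be an unused spoke at $u_h$ with the same color as an edge $e_{h+1}\in D$ with head $u_{h+1}$. Replacing each $e_h$ by $s_h$ gives a $U$-system with fewer non-spokes, a contradiction.

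Thus at least $t|Q|+|L|(|W|-t)$ edges have colors in $Q$, and $H$ contains at most $t|Q|$ of them. It follows that
$$|L|(|W|-t)\leq\binom n2-t(n-1)=(n-2t)t+\binom{n-2t}{2}.$$
For large $t$, this gives $|L|\leq n-2t\leq4$.

Split $D$ into classes $S_1,\dots,S_t$. A cycle in a class consists of non-spokes, so it lies in $L$. An acyclic class is an anchored forest. We may therefore assume that there is exactly one cycle $C$, and that it lies in $S_1$.

Replacing any edge of $C$ by an unused spoke $s$ at $V(C)$ turns $S_1$ into an anchored forest. The color of $s$ can occur in $S_1$ only on an edge with head in $L$. So we can keep $S_1$ rainbow unless that edge is outside $C$. We may thus assume that $|L|=4$, that $C$ is a triangle, and that all unused spokes at $V(C)$ have the color $\alpha$ of the edge $f\in S_1$ whose head is the fourth vertex $v$ of $L$. If an unused spoke at $v$ has a color other than $\alpha$, then this spoke and $s$ can replace $f$ and a suitable edge of $C$. Only the following case remains:
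$$n=2t+4,\qquad |L|=4,\qquad Q=\{\alpha\}.$$

Let $E_L$ be the set of edges meeting $L$ whose color is not $\alpha$. It consists of $3t$ edges of $D$ and $O(1)$ unused edges inside $U$. For $u\in U\setminus L$, let $E_u$ be the set of spokes at $u$ whose color is not $\alpha$. Put $E^*=E_L\cup\bigcup_uE_u$.

At least $t+4(|W|-t)=5t-O(1)$ edges of color $\alpha$ meet $L$. Since $H$ omits only $4t+6$ edges, there are at most $5t+6$ edges of color $\alpha$ in all. Also, the deficiency bound for the partition into singletons shows that there are at least $\binom n2-(7t+2)$ colors. Hence
\begin{equation}\label{eq:surplus}
|E_u|\geq2t-O(1)\ \text{ for }u\in U\setminus L,\qquad |c(S)|\geq|S|-2t-O(1)\ \text{ for }S\subseteq E^*.
\end{equation}

Let $J$ be obtained from $K_n$ by contracting $V\setminus L$ to a vertex $w$. Let $M$ be the direct sum of the graphic matroid of $J$ on $E_L$, truncated to rank $3$, and the uniform matroids of rank $1$ on the sets $E_u$. Let $N$ be the matroid of rainbow subsets of $E^*$. We check the two conditions of Theorem \ref{matroid}.

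Any $k$ vertices of $J$ span at most $t(k-1)$ edges of $D\cap E_L$. This follows by counting heads if $w$ is among them, and from $\binom k2\leq t(k-1)$ otherwise. By Nash-Williams' arboricity theorem (see \cite{Schrijver}), these $3t$ edges split into $t$ forests, which we may take to have three edges each. Also $|D\cap E_u|=t$ for each $u\in U\setminus L$. Thus $D\cap E^*$ is a disjoint union of $t$ bases of $M$ and is independent in $N^t$. This gives \eqref{eq:mfeasible}.

For $X\subseteq E^*$, put $a=3-r_M(X\cap E_L)$, and let $b$ be the number of sets $E_u$ disjoint from $X$. Condition \eqref{eq:many} reads
$$|c(E^*\setminus X)|\geq t(a+b)-(2t-3).$$
The $t$ disjoint bases show that $|E_L\setminus X|\geq ta$. If $b\geq1$, then \eqref{eq:surplus} gives at least $ta+2tb-2t-O(1)$ colors, which is enough for large $t$. The case $a=b=0$ is trivial. If $b=0$ and $a\geq1$, then the components of $X\cap E_L$ in $J$ define a partition $P$ of $V$ with $a+2$ parts, and
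$$|c(E^*\setminus X)|\geq|c(\CR(P))|-1\geq t(a+1)-(3t-4)-1=ta-(2t-3).$$

So $M$ has disjoint rainbow bases $B_1,\dots,B_t$. The forest $B_i\cap E_L$ has one component in $J$ not containing $w$; choose a vertex $z_i$ in it. Adding an edge of color $\alpha$ from $z_i$ to $V\setminus L$ makes $B_i$ a rainbow anchored forest. It remains to choose these edges distinct. Suppose that $m$ of the $2t$ edges from a vertex $z\in L$ to $V\setminus L$ have color $\alpha$. Since $|E_L|=3t+O(1)$, all but $O(1)$ of the other $2t-m$ edges lie in the bases, no two in the same one. If $B_i$ contains such an edge, then $z_i\neq z$. Hence $z_i=z$ for at most $t-(2t-m)+O(1)\leq m$ indices $i$, as required.
\end{proof}

\begin{lemma}\label{fill}
The graph $G'$ contains edge-disjoint rainbow anchored forests $F_1,\dots,F_t$ with
$$\sum_{i=1}^t|F_i|+|R|\geq t(n-1).$$
\end{lemma}

\begin{proof}
Among the families given by Lemma \ref{anchor}, choose one that maximizes $\sum|F_i|$ and, subject to this, minimizes $\sum|F_i|^2$. Give heads to each forest as described above.

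A smallest forest $F_j$ has $b=O(1)$ edges. If $|F_i|>|U|+2b+1$, then some edge of $F_i$ has no head, has a color not in $F_j$, and closes no cycle with $F_j$. Moving it to $F_j$ would lower the sum of squares. Thus all the forests have $O(1)$ edges.

Suppose that every color of $G'$ is used either on all its edges or in all $t$ forests. Then the desired inequality is \eqref{eq:feasible} for the partition into singletons. So assume that an edge $e$ of $G'$ lies in no forest and that its color is missing from, say, $F_1$. By maximality, $F_1+e$ contains a cycle $C$.

\medskip\noindent{\bf Claim:} The edges of $F_2,\dots,F_t$ can be redistributed into rainbow anchored forests so that $C$ is the only cycle in $(F_1+e)\cup F_2$.\medskip

For $i\geq2$, let $A_i$ consist of $U$, the ends of the edges of $(F_1+e)\cup F_i$, and the colors of $F_i$. These sets have bounded size. By the sunflower lemma \cite{ER}, for large $t$ we can find any prescribed number of indices $i$ such that the pairwise intersections of their sets $A_i$ all equal one set $Z$. Write each of these forests as a list of triples (end, end, color). Begin with the edges that have heads, in a fixed order of $U$ and with the head written first. The \textit{pattern} of the forest is obtained by replacing each entry outside $Z$ by a blank. There are boundedly many patterns. So we can find $k+2$ forests with the same pattern, where $k$ is their common number of edges.

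No triple in this pattern has both ends in $Z$, since the forests are edge-disjoint and $K_n$ is simple. Redistribute the edges cyclically, so that each of $k+2$ new sets receives one edge in each position, and these come from $k$ different old forests. Each edge of a new set has an end outside $Z$, which meets no other edge of that set or of $F_1+e$. So the new set is a forest, and adding it to $F_1+e$ creates no new cycle. It is anchored because it has an edge with each head. It is rainbow because its colors in $Z$ occur exactly as in an old forest, while its other colors come from pairwise disjoint sets $A_i\setminus Z$. Naming one of the new forests $F_2$ proves the Claim.

\medskip
Form an auxiliary multigraph $\Gamma$ on the set $(F_1+e)\cup F_2$, with a \textit{color link} between edges of the same color and a \textit{head link} between edges with the same head. The edge $e$ has no head. The links of each kind form a matching between $F_1+e$ and $F_2$. Moving all members of one component of $\Gamma$ to the opposite side keeps both sides rainbow, and leaves each side with an edge of every head. If that component contains some but not all edges of $C$, then both sides become anchored forests, contrary to maximality.

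So $C$ lies in one component of $\Gamma$. This component is a path that starts at $e$ with a color link, and it enters each member of $F_1$ through a head link. Hence the edges of $C-e$ all have heads, and these are distinct. Therefore an end $u$ of $e$ is the head of some $e'\in C-e$. Give the head $u$ to $e$ instead of $e'$. In the new $\Gamma$, the part of the path before $e'$ closes into a cycle, which is a component containing $e$ but not $e'$. Moving this component gives the same contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
Take the forests of Lemma \ref{fill}. Let $r_i$ be the rank function of the graphic matroid of $K_n$ with $F_i$ contracted, restricted to $R$. The graph $(W,R)$ has minimum degree at least $|W|-1-t/4$, so it is connected. As $F_i$ is anchored and the edges of $R$ are not repeated, any basis for $r_i$ completes $F_i$ to a rainbow spanning tree. By the matroid union theorem, disjoint bases exist provided that
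\begin{equation}\label{eq:union}
|R\setminus X|\geq\sum_{i=1}^t\big(r_i(R)-r_i(X)\big)\qquad\text{for all }X\subseteq R.
\end{equation}

Let $(W,X)$ have $p$ components, and put $k=|W|-p$. Since the forests are anchored, the right side of \eqref{eq:union} is at most $t(p-1)$. Fix a constant $K'$ with $|R|\geq\binom{|W|}{2}-2Kt\geq t(|W|-1)-K't$.

\begin{description}
\item Case 1: some component has at least $3t/2$ vertices. Every other vertex of $W$ sends at least $t$ edges of $R$ to this component. Thus $|R\setminus X|\geq t(p-1)$.

\item Case 2: all components have fewer than $3t/2$ vertices, and $k\geq4K'$. Then $|X|\leq3tk/4$, so
$$|R\setminus X|\geq t(p-1)+tk/4-K't\geq t(p-1).$$

\item Case 3: $k<4K'$. Then $|X|=O(1)$. A vertex of $W$ meets at most $t/4+|U|$ edges of $G'$, so it is isolated in at least $t/2$ of the forests. Thus $\sum_ir_i(X)\geq t/2$ if $X\neq\emptyset$, and in any case $\sum_ir_i(X)\geq|X|$. By Lemma \ref{fill}, $\sum_ir_i(R)=t(n-1)-\sum_i|F_i|\leq|R|$.
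\end{description}
In each case \eqref{eq:union} holds, so $K_n$ has a $t$-packing.
\end{proof}

\end{document}
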